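\documentclass[twoside,11pt]{amsart}
\usepackage{latexsym}
\usepackage{amssymb}

\def\ep{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\la}{\lessapprox}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[Nonlinear high frequency wave fields]{Recovery of nonlinear high frequency wave fields through caustics}
\author{Claude}
\date{Autonomous unpublished manuscript}

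\begin{document}

\begin{abstract}
Superpositions of Gaussian beams recover linear high frequency waves on both sides of a caustic. We prove that they also recover solutions of the one dimensional defocusing cubic Schr\"odinger equation with an external potential, at the coupling where the nonlinearity acts at leading order, once each beam is given one additional explicit phase. The result holds in $L^2$ of space and time, on any bounded time interval, for smooth WKB data of any size, and with no assumption on the caustics. The phase gained at a caustic does not depend on its type. Besides the Keller--Maslov shift $\pi/2$, it contains a multiple of $\log(1/\ep)$ and the argument of a Gamma function. The proof uses a nonlinear phase space density which nearly solves the Liouville equation.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
We study the equation
\begin{equation}\label{nls}
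i\ep\partial_t\psi=-\frac{\ep^2}{2}\partial_x^2\psi+V_{ext}(x)\psi+\lambda\ep|\psi|^2\psi,\quad (t,x)\in\R\times\R,
\end{equation}
with $\lambda>0$ fixed, and with oscillatory data
\begin{equation}\label{ini}
\psi(0,x)=\psi_{\rm in}(x):=A_{\rm in}(x)e^{iS_{\rm in}(x)/\ep}.
\end{equation}
Here $A_{\rm in}\in C_0^\infty(\R)$, the functions $S_{\rm in}$ and $V_{ext}$ are real and smooth, and all derivatives of $V_{ext}$ of order at least two are bounded. The solution is global and stays in the Schwartz class, see \cite{C11}.

For $\lambda=0$ the limit $\ep\to0$ is well understood. Liu and Ralston \cite{LR} proved that the wave field can be recovered from Gaussian beams whose components solve Liouville equations in phase space. Liu, Runborg and Tanushev \cite{LRT} obtained an error bound that is unaffected by caustics, and Lafitte and Runborg \cite{LaR} proved a pointwise bound at a fold. All of these arguments rest on the superposition principle.

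The coupling in (\ref{nls}) is that of weakly nonlinear geometric optics. Until a caustic forms, the nonlinearity only rotates the phase along each ray, at a rate proportional to the intensity \cite{C07}. The intensity is not integrable along a ray that touches a caustic, so this rotation diverges logarithmically. The problem is therefore critical in the sense of Hunter and Keller \cite{HK}, and it is critical at \emph{every} caustic. Formal analysis of a fold leads to the second Painlev\'e equation \cite{Hab}. Joly, M\'etivier and Rauch \cite{JMR1,JMR2} crossed general caustics for hyperbolic equations with Lipschitz or dissipative nonlinearities. For the Schr\"odinger equation, Carles \cite{C00,C01} treated a caustic reduced to one point. The cubic case is in \cite{C01}, where there is no potential, the phase is quadratic up to a logarithmic correction, and the data are small. Cusps were studied heuristically and numerically by Carles and Gosse \cite{CG}. We know of no earlier result that follows solutions of (\ref{nls}) through a fold or a cusp in the presence of a potential, which destroys integrability.

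This paper has two aims:
\begin{itemize}
\item[(i)] to give a formula for the field beyond caustics in terms of the rays alone;
\item[(ii)] to prove it for all data of the form (\ref{ini}).
\end{itemize}
For (i), let $X(t,z)=(x,p)(t,z)$ solve $\dot x=p$, $\dot p=-V_{ext}'(x)$ with $X(0,z)=(z,S_{\rm in}'(z))$, and let $J=\partial_zx$. Since $\ddot J=-V''_{ext}(x)J$, the zeros of $J(\cdot,z)$ are simple. Suppose $J(t,z)\neq0$, let $t_1<\dots<t_{\iota}$ be the zeros in $(0,t)$, and put
$$
\nu_j=\frac{\lambda|A_{\rm in}(z)|^2}{|\dot J(t_j,z)|}.
$$
We record the crossings of the ray $z$ with other rays by
$$
\mathcal C_\delta(t,z)=\lambda\int_{|z'-z|>\delta}\ \sum_{\substack{0<s<t\\ x(s,z')=x(s,z)}}\frac{|A_{\rm in}(z')|^2}{|p(s,z')-p(s,z)|}\,dz',
$$
and define
\begin{align}\label{th0}
\theta_0(t,z)&=\lim_{\delta\to0}\Big(2\mathcal C_\delta(t,z)+\int_{\substack{0<s<t\\ \min_j|s-t_j|>\delta}}\frac{\lambda|A_{\rm in}(z)|^2}{|J(s,z)|}\,ds+6\sum_j\nu_j\log\delta\Big),\\
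\label{th}
\theta^\ep(t,z)&=\theta_0(t,z)+\sum_{j=1}^{\iota}\Big(2\nu_j\log\frac{\dot J(t_j,z)^2}{\ep}-2\arg\Gamma(1+i\nu_j)\Big).
\end{align}
The limit exists. Indeed, a ray $z'$ close to $z$ crosses it once near each $t_j$ and nowhere else, with relative speed $|\dot J(t_j,z)||z'-z|(1+O(|z'-z|))$. So the first two terms in (\ref{th0}) diverge like $4\sum\nu_j\log(1/\delta)$ and $2\sum\nu_j\log(1/\delta)$.

Let $U^\ep(t)$ be the propagator of the linear equation, $\lambda=0$.

\begin{thm}\label{main}
For every $\lambda>0$ and $T>0$, the solution of (\ref{nls})--(\ref{ini}) satisfies
$$
\lim_{\ep\to0}\int_0^T\Big\|\psi(t,\cdot)-U^\ep(t)\big[e^{-i\theta^\ep(t,\cdot)}\psi_{\rm in}\big]\Big\|_{L^2}^2\,dt=0 .
$$
\end{thm}

Thus the nonlinear field is the linear one, with the contribution of the ray $z$ multiplied by $e^{-i\theta^\ep(t,z)}$. It can be computed by the usual Gaussian beam superposition, see Remark \ref{gb}. The caustics may be of any type and may be crossed any number of times. We do not obtain a rate, and we do not describe the field inside the caustic layer.

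The argument for (ii) uses no approximate solution. It starts from the Weyl function of the Zakharov--Shabat operator \cite{ZS}, which gives a positive density on phase space. The associated local conservation law is classical, and our use of it at complex spectral parameter follows Harrop-Griffiths, Killip and Vi\c{s}an \cite{HKV}. The idea that a potential transports such densities comes from generalized hydrodynamics \cite{DY}. Our space-time estimate is a spectrally localized, large data relative of the interaction Morawetz estimates in \cite{PV,IT}. The energy in Section 4 is a truncated form of the one used by Banica and Vega \cite{BV}. The Gamma function arises from the Landau--Zener problem, as it does in the long time asymptotics of Zakharov and Manakov \cite{ZM}.

The paper is arranged as follows. Section 2 introduces the density. In Section 3 we show that it follows the classical flow up to displacements of size $\sqrt\ep$, apart from logarithms. Section 4 describes the field near one ray between caustics. In Section 5 we show that the field is again a coherent wave after a caustic, and we compute its phase. Section 6 proves Theorem \ref{main}. The equations for the density are derived in the appendix.

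\section{A nonlinear phase space density}

\subsection{Scaling and notation}
We absorb $\sqrt\lambda$ into $A_{\rm in}$, put $\Lambda=\ep^{-1/2}$, and set $q(t,x)=\psi(t,x/\Lambda)$. Then
\begin{equation}\label{q}
iq_t+\tfrac12q_{xx}=Vq+\rho q,\quad \rho=|q|^2,\quad q(0,x)=A(x)e^{iS(x)},
\end{equation}
where $\|q\|_{L^2}^2\lesssim\Lambda$, $|A^{(j)}|\lesssim\Lambda^{-j}$, and $|V^{(j)}|+|S^{(j)}|\lesssim\Lambda^{2-j}$ for $j\geq2$. (We may take $S_{\rm in}$ compactly supported.) Labels, positions and momenta are multiplied by $\Lambda$, while $J$ and $\nu_j$ are unchanged. All estimates are made on a fixed time interval slightly longer than $[0,T]$.

Let $L=\log\Lambda$. We write $a\lesssim b$ for $a\leq Cb$, and $a\la b$ for $a\leq CL^Cb$, with $C$ independent of $\Lambda$ and of the ray. Points of phase space are $Y=(x,p)$, and
$$
\cL=\partial_t+p\partial_x-V'\partial_p,\qquad \Omega_\ell(Y)=(1+|Y|/\ell)^{-1}.
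$$
The Hamiltonian flow $\varphi_t$ preserves area and has bounded derivatives. Any two trajectories satisfy
\begin{equation}\label{ray}
\int_0^T\big(1+|x(t)-x'(t)|/\ell\big)^{-2}dt\lesssim\Omega_\ell\big(X(0)-X'(0)\big).
\end{equation}
To see this, split $[0,T]$ into boundedly many intervals, on each of which either $|x-x'|$ or $|p-p'|$ is comparable to $|X(0)-X'(0)|$.

\subsection{The Weyl function}
For $k=p+i\eta$ with \emph{height} $\eta>0$, let $m(t,x,k)$ be the solution of
\begin{equation}\label{ric}
m_x=ikm+q-\bar qm^2
\end{equation}
that vanishes at $x=-\infty$. It is holomorphic in $k$ and $|m|<1$. Define
$$
G=\bar qm=R+iI,\quad N=-\log(1-|m|^2),\quad h=\frac{\eta|m|^2}{1-|m|^2},\quad \alpha=\eta+2h .
$$
Equation (\ref{ric}) gives $u:=R-h=\frac12N_x$, and clearly $0\leq\eta N\leq h$. Since $G=i\rho/k+O(|k|^{-2})$,
\begin{equation}\label{sum}
\int R\,dp=\pi\rho .
\end{equation}
Moreover, $I$ is the Hilbert transform of $R$ in $p$, and $R$ at a greater height is a Poisson integral of $R$ at a lower one.

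Write $|y|_*=|y|/(1-|m|^2)$. The linearization of (\ref{ric}) is a contraction in this norm:
\begin{equation}\label{lin}
y_x=(ik-2G)y+f\quad\Longrightarrow\quad\partial_x|y|_*\leq-\alpha|y|_*+|f|_* .
\end{equation}
The derivative $m_p$ solves this equation with $f=im$. Let $E$ be the decaying solution with $f=-V''m_p$, and put $E_2=2e^N\re(\bar mE)$ and $E_1=(h+\eta)E_2$. In the appendix we show that
\begin{align}\label{mt}
&m_t=\tfrac i2m_{xx}+i(mG)_x-i(2\rho+ikG-G^2)m-iVm+V'm_p+E,\\
\label{Gt}
&\cL G=i\partial_x\big(\rho-\eta G-\tfrac12G^2-\tfrac12G_x\big)+\bar qE,\\
\label{ht}
&\cL h=\partial_x\big((h+\eta)I\big)+E_1,\\
\label{E1}
&\re(\bar qE)=E_1+\tfrac12\partial_xE_2+\tfrac12V''N_p .
\end{align}
These identities also hold when $V$ depends on $t$.

\begin{lem}\label{wt}
Let $\omega(x)>0$ be a bounded weight with $|\omega'|\leq\eta\omega/2$. Then, with integrals in $x$ at fixed $k$,
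\begin{gather*}
\tfrac34\int\omega h\leq\int\omega R\leq\tfrac54\int\omega h,\qquad
\int\omega\big(\eta^2|m|^2+\eta h+h^2\big)\lesssim\int\omega\rho,\\
\int\omega\big(\eta^3|m_p|^2+\eta^5|E|^2+\eta|h_p|+\eta^2|E_1|\big)\lesssim\int\omega h .
\end{gather*}
Also $\iint\omega h\,dp\,dx$ is comparable to $\int\omega\rho$. Pointwise, $|m_p|_*\leq1/2\eta$, $|E|_*\lesssim\eta^{-2}$, and
\begin{equation}\label{pt}
|m|\leq\int_0^\infty e^{-\eta s}|q(x-s)|\,ds,\qquad |m_p|_*^2\leq\eta^{-2}\int_0^\infty e^{-\eta s}h(x-s)\,ds .
\end{equation}
\end{lem}
\begin{proof}
The bounds on $m$ follow from $\partial_x|m|\leq-\eta|m|+|q|$. Integrating $\omega u=\frac12\omega N_x$ by parts compares $R$ with $h$. Together with $|R|\leq|q||m|$ and (\ref{sum}), this gives the bounds on $h$. For $h^2$ use $h^2=hR-\frac12\partial_x(h-\eta N)$. Next, $2\eta|m|_*=2\sqrt{h(h+\eta)}\leq\min(\alpha,2\sqrt{h\alpha})$. So (\ref{lin}) gives the pointwise bounds on $m_p$ and $E$, as well as
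$$
\partial_x|m_p|_*^2\leq-\alpha|m_p|_*^2+h/\eta^2,\qquad\partial_x|E|_*^2\leq-\alpha|E|_*^2+C|m_p|_*^2/\alpha .
$$
Integrate these against $\omega$, and use $|h_p|\leq2\sqrt{h\alpha}\,|m_p|_*$ and $|E_1|\leq2\sqrt{h\alpha}\,|E|_*$.
\end{proof}

\begin{lem}\label{chirp}
Let $\phi$ be a real quadratic polynomial, and let $\tilde m$ be the Weyl function of $e^{-i\phi}q$ at $k=i\eta$. The hyperbolic distance between $e^{i\phi(x)}\tilde m(x)$ and $m(x,\phi'(x)+i\eta)$ is at most
$$
C|\phi''|\eta^{-2}\min\Big\{1,\int_0^\infty e^{-\eta s/4}|q(x-s)|\,ds\Big\}.
$$
\end{lem}
\begin{proof}
The function $e^{i\phi}\tilde m$ solves (\ref{ric}) with the variable parameter $k=\phi'(x)+i\eta$. Fix $x_0$ and interpolate linearly between this parameter and its value at $x_0$. The derivative along the interpolation solves (\ref{lin}) with $|f|_*\leq|\phi''||x-x_0||m|\alpha/\eta$. The measure $\alpha\exp(-\int_x^{x_0}\alpha)\,dx$ integrates $e^{\eta(x_0-x)/2}$ to at most $2$. Now use $|m|\leq1$ or (\ref{pt}).
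\end{proof}

\section{Transport in phase space}
Fix the base height $r=L$. With convolutions in $x$, let
$$
f^\sharp=r^{-1}e^{-|x|/2r}*f,\qquad\kappa=e^{-x/r}1_{x>0},\qquad\beta=\kappa*I .
$$

\subsection{An interaction estimate}
Define
$$
\cQ=\tfrac12h^3+\tfrac12hI^2+\big(\tfrac32h+2\eta\big)u^2 .
$$

\begin{prop}\label{mor}
Let $\eta\geq r$, and let $\omega(t,Y)>0$ be bounded, with $|\omega_x|\leq\omega/4r$ and $|\cL\omega|\lesssim\omega$. With suprema taken over $0\leq t\leq\tau$,
$$
\int_0^\tau\!\!\int\omega\cQ\,dYdt\lesssim\sup|\beta|\,\sup\int\omega h\,dY+\int_0^\tau\!\!\int\omega h\rho^\sharp\,dYdt .
$$
\end{prop}
\begin{proof}
Put $Z=\rho-\eta R-\frac12(R^2-I^2)-\frac12R_x$, so that $\cL I=Z_x+\im(\bar qE)$. By Lemma \ref{wt},
\begin{align*}
\cL\beta&=Z-r^{-1}\kappa*Z+\kappa*\im(\bar qE)+\int\kappa(x-y)(V'(y)-V'(x))I_p(y)\,dy\\
&=Z+R/2r+O(\rho^\sharp).
\end{align*}
Using $h\rho=(h+\eta)(R^2+I^2)$, $h_x=2(h+\eta)u$ and $R=h+u$, we find
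$$
hZ-(h+\eta)I^2=\cQ-\tfrac12(hu)_x .
$$
Since $\beta_x=I-\beta/r$, equation (\ref{ht}) now gives
$$
\cL(h\beta)=\cQ+\partial_x\big((h+\eta)I\beta-\tfrac12hu\big)+\frac{(h+\eta)I\beta}{r}+\frac{hR}{2r}+E_1\beta+O(h\rho^\sharp).
$$
Integrate against $\omega$. The error terms are $h|\beta|$, $|E_1\beta|$, $(h+\eta)|I\beta|/r$ and $(h^2+h|u|)/r$.

We have $|\beta|\lesssim\rho^\sharp$, which handles the first two by Lemma \ref{wt} with weight $\omega\rho^\sharp$. Let $\delta>0$ be small. From $\beta^2\leq r^2\rho^\sharp\min(1,\kappa*h/r\eta)$ and $\eta I^2\leq\rho h$ we get
$$
(h+\eta)|I\beta|/r\leq\delta hI^2+C_\delta h\rho^\sharp+\rho\,\kappa*h/r .
$$
The last term has weighted integral $\lesssim\int\omega h\rho^\sharp$. Finally, $\eta|m|^2\leq r\rho^\sharp$ by (\ref{pt}), and $h=|m|^2(h+\eta)$. Hence $h^2/r\leq\delta h^3+C_\delta h\rho^\sharp$, while $h|u|/r\leq\delta u^2+C_\delta h^2/r$. The terms with $\delta$ are absorbed by $\cQ$.
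\end{proof}

\subsection{Non-concentration}

\begin{prop}\label{nc}
Let $X(t)=(x(t),p(t))$ be any trajectory, and let $1\leq\ell\leq\Lambda^2$. Then $|\beta|\la1$ at all heights $\eta\geq r$, and
\begin{gather}\label{ls}
\int_0^T\!\!\int\big(1+|x-x(t)|/\ell\big)^{-2}\rho\,dxdt\la\ell,\\
\label{car}
\int\Omega_\ell(Y-X(t))\,h(t,x,p+i\eta)\,dY\la\ell\log\eta\qquad(\eta\geq r),\\
\label{lm}
\int_0^T\!\!\int\Omega_\ell(Y-X(t))\,(\cQ+h\rho^\sharp)\,dYdt\la\ell\qquad(\eta=r).
\end{gather}
\end{prop}
\begin{proof}
Work at height $r$ unless stated otherwise. Let $\ell_0=L^3$ and $\Phi(Y)=(1+|Y|^2/\ell_0^2)^{-2}$. The weights $\omega_X=\Phi(Y-\varphi_tX)$ are admissible in Proposition \ref{mor}. Put
$$
\sM(t,X)=\int\omega_Xh\,dY,\quad \sM^*=\max_{t\leq\tau}\sM,\quad
\cP(\tau)=\sup_{X_*}\frac1{\ell_0^2}\int\frac{\sM^*(X)}{\ell_0+|X-X_*|}\,dX .
$$
For fixed $\Lambda$ we have $\sM^*=O(|X|^{-2})$, so $\cP$ is finite and continuous. Since $\rho\lesssim1$ initially, $\cP(0)\lesssim L$. If $f\geq0$ varies by a bounded factor on discs of radius $\ell_0$, then
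\begin{equation}\label{slow}
\int fh\,dY\lesssim\ell_0^{-2}\int f(\varphi_tX)\,\sM^*(X)\,dX\qquad(t\leq\tau).
\end{equation}

\emph{Step 1.} The function $\varrho=r^{-1}(1+|x|/\ell_0)^{-2}*\rho$ dominates $\rho^\sharp$ up to a constant, and is slowly varying. By Lemma \ref{wt}, (\ref{slow}) and (\ref{ray}), its integral along any trajectory up to time $\tau$ is $\lesssim L^2\cP$. A second use of (\ref{slow}) gives
\begin{equation}\label{s1}
\int_0^\tau\!\!\int\omega_Xh\rho^\sharp\,dYdt\lesssim L^2\cP\,\ell_0^{-2}(\Phi*\sM^*)(X).
\end{equation}

\emph{Step 2.} For heights above $r/2$, the function $R^\sharp$ is positive, harmonic in $k$, and comparable to $h^\sharp$. The Poisson formula, Harnack's inequality and (\ref{slow}) give
$$
rh^\sharp\lesssim\min(L^2\cP,\Lambda/\eta)\qquad(\eta\geq r).
$$
By the Cauchy--Riemann equations,
$$
\partial_\eta\beta=\kappa*R_p=\kappa*h_p+\tfrac12(N_p-r^{-1}\kappa*N_p).
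$$
The two convolutions on the right are $O(rh^\sharp/\eta)$. Also $|N_p|\leq2|m||m_p|_*$, $|m|\leq\int_r^\infty|m_p|_*\,d\eta$, and $|m_p|_*^2\leq rh^\sharp/\eta^2$. Therefore, at all heights above $r$,
\begin{equation}\label{s2}
|\beta|\lesssim\int_r^\infty rh^\sharp\frac{d\eta}\eta+\Big(\int_r^\infty(rh^\sharp)^{1/2}\frac{d\eta}\eta\Big)^2\lesssim L^4(\cP+1).
\end{equation}

\emph{Step 3.} By (\ref{ht}),
$$
\partial_t\sM\lesssim\sM+\ell_0^{-2}\int\omega_XhI^2\,dY+r\Big|\int\partial_x\omega_X\,I\,dY\Big| .
$$
In the last term, move the Hilbert transform onto $\partial_x\omega_X$, write $R=h+\frac12N_x$, and integrate by parts. This bounds it by $CL^{-2}\int\Psi(Y-\varphi_tX)h\,dY$, where
$$
\Psi(x,p)=(1+|x|/\ell_0)^{-2}(1+|p|/\ell_0)^{-1}.
$$
Apply Gronwall's lemma, Proposition \ref{mor}, (\ref{s1}) and (\ref{s2}) to bound $\sM^*(X)$. Then integrate against $\ell_0^{-2}W(X-X_*)$, where $W=(\ell_0+|Y|)^{-1}$. We have $\ell_0^{-2}\Phi*W\lesssim W$ and
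$$
\ell_0^{-2}\Psi*W\lesssim W\log(2+|Y|/\ell_0)\lesssim L(W+\Lambda^{-2}).
$$
Since $\int h\,dY\lesssim\Lambda$, the result is
$$
\cP\lesssim L+L^{-1}(\cP+1)+L^{-2}(\cP+1)\cP .
$$
By continuity in $\tau$, $\cP\lesssim L$ for large $\Lambda$.

The bound on $\beta$ is now (\ref{s2}). The estimates (\ref{ls}), (\ref{lm}) and the case $\eta=r$ of (\ref{car}) follow from (\ref{slow}), (\ref{ray}), (\ref{s1}) and Proposition \ref{mor}. For $\eta>r$, use the Poisson formula for $R$. Convolution with the Poisson kernel multiplies $\Omega_\ell$ by at most $C\log\eta$.
\end{proof}

\subsection{The Liouville equation}
Let $\sh_t=\pi^{-1}h(t,x,p+ir)\,dY$, a measure of total mass $\|q\|^2_{L^2}$. Let $\sh^{cl}_t$ be the image of $|A(z)|^2dz$ under $z\mapsto X(t,z)$, and let $\rho^{cl}$ be its projection to the $x$ axis. For $1\leq d\leq\ell\leq\Lambda^2$, write $b\in S(\ell,d)$ if, for some trajectory $X(t)$,
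$$
|\partial_Y^jb|\lesssim d^{-j}\,\Omega_\ell(Y-X(t)),\qquad j\leq4 .
$$

\begin{prop}\label{tr}
If $b\in S(\ell,d)$, then
$$
\Big|\int b\,G(t,x,p+ir)\,dY\Big|\la\ell,\qquad\Big|\int b\,d(\sh_t-\sh_t^{cl})\Big|\la\ell/d .
$$
If $b(t,x)$ is measurable in $t$ and $|\partial_x^jb|\lesssim d^{-j}e^{-|x-x(t)|/\ell}$ for $j\leq4$, then
\begin{equation}\label{tr2}
\Big|\int_0^T\!\!\int b\,(\rho-\rho^{cl})\,dxdt\Big|\la\ell/d .
\end{equation}
\end{prop}
\begin{proof}
The Hilbert transform in $p$ of $b$ is bounded by $C\Omega_\ell\log(\Lambda+|Y-X(t)|)$, and similarly for derivatives of $b$. The logarithm costs a factor $L$ in (\ref{car}), because the total mass is $O(\Lambda)$. Writing $R=h+\frac12N_x$ gives the first claim.

We next show that for $b\in S(\ell,d)$,
\begin{equation}\label{liou}
\Big|\int_0^t\!\!\int b\,\cL h\,dYds\Big|\la\ell/d .
\end{equation}
In (\ref{ht}), the term $b_xhI$ is handled by (\ref{car}), (\ref{lm}) and $h|I|\leq h+hI^2$. The term $rb_xI$ is handled by the first claim. By (\ref{E1}), $E_1$ may be replaced by $\re(\bar qE)$ at the cost $\la\ell/d$. The latter function is harmonic in $k$, so
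$$
\re(\bar qE)\big|_{\eta=r}=|D_p|\int_r^\infty\re(\bar qE)\,d\eta .
$$
Move $|D_p|$ onto $b$, which gains $1/d$, and apply (\ref{E1}) at height $\eta$. By Lemma \ref{wt} and (\ref{car}), the result is $\la(\ell/d)\int_r^\infty\eta^{-2}\log\eta\,d\eta$. This proves (\ref{liou}).

At $t=0$ put $k'=k-S'(x)$. The function $e^{iS}(iA/k'+A'/k'^2)$ solves (\ref{ric}) up to $O(|k'|^{-2})$. Hence $G=i\rho/k'+O(|A||k'|^{-2})$ at height $r$. The remainder is holomorphic and $O(|k|^{-2})$, so its integral in $p$ is zero. It follows that
$$
\int bR\,dp=\pi b(x,S')\rho+O\Big(|A|\int|b(x,p)-b(x,S')|\,|k'|^{-2}\,r\,dp\Big).
$$
The error has integral $\la\ell/d$ in $x$, and so does the change from $R$ to $h$. This is the second claim at $t=0$. For $t>0$, apply (\ref{liou}) to the solution of $\cL b=0$ with the given value at time $t$.

For (\ref{tr2}), first replace $\rho$ by $\pi^{-1}\int h\,dp$, using (\ref{sum}) and (\ref{ls}). Then apply (\ref{liou}) to the solution of $\cL B=-b$, $B(T)=0$. It belongs to $S(\ell,d)$ by (\ref{ray}).
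\end{proof}

\subsection{A space-time bound}

\begin{prop}\label{gl}
For $r\leq\eta\leq\Lambda$,
$$
\int_0^T\!\!\int(\rho^\sharp)^2\,dxdt+\int_0^T\!\!\int\big(\eta|G|^2+h^3\big)\,dYdt\la\Lambda .
$$
\end{prop}
\begin{proof}
Proposition \ref{tr} with $\ell=d=\Lambda$ shows that $\sh_t(|Y|>C\Lambda)\la1$. Also $\rho^\sharp\lesssim\Lambda$. With (\ref{lm}) this gives $\iint\rho\rho^\sharp\la\Lambda$. The first bound follows by Plancherel's theorem. Proposition \ref{mor} with $\omega=1$ gives
$$
\mathcal J:=\sup_{\eta\geq r}\iint\cQ\,dYdt\la\Lambda .
$$

Let $\|\cdot\|$ be the $L^2$ norm in all remaining variables, and put $\mathsf T(\eta)=\eta\|G\|^2=2\eta\|R\|^2$. Since $h^2\leq h^3+h$, we have $\mathsf T(r)\la\Lambda$. Let $\varsigma=\frac\eta\pi\int N\,dp$. By (\ref{sum}), $\rho\geq\varsigma+\varsigma_x/2\eta$. Also $\rho\eta N\leq\rho h=(h+\eta)|G|^2$ and $h|G|^2\lesssim\cQ$. Hence
$$
\pi\|\varsigma\|^2\leq\pi\iint\rho\varsigma\leq\mathsf T(\eta)+C\mathcal J .
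$$
Next, $0\leq h-\eta N\leq h|m|^2$, so that $\eta\|R-\eta N\|^2\lesssim\mathcal J$. At height $L\eta$, the function $R$ is the convolution of $R$ at height $\eta$ with a Poisson kernel whose squared $L^2$ norm is $1/(2\pi(L-1)\eta)$. Young's inequality gives
$$
\mathsf T(L\eta)^{1/2}\leq\Big(\frac L{L-1}\Big)^{1/2}\mathsf T(\eta)^{1/2}+C(L\mathcal J)^{1/2}.
$$
Iterate at most $L$ times, and use that $\|G\|$ decreases with $\eta$.
\end{proof}

\section{The field near a ray}

\subsection{Frames and scales}
Fix a ray $z$, and let $a=|A(z)|\geq\delta_0$, where $\delta_0>0$ is arbitrary. Let $\Sigma(t)=S(z)+\int_0^t(\frac12p^2-V)\,ds$ along the ray. We replace $q$ by $e^{-i\Sigma-ip(t)x}q(t,x(t)+x)$. The new $q$ solves (\ref{q}) with a potential $W(t,x)$ that vanishes to second order at $x=0$. The functions $G$ and $h$ are simply translated in phase space.

Put $g=|J(t)|$. We use the scales
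$$
\tau_1^{-1}\ll H\ll D\ll\fm_0\ll K\ll\Xi=\Lambda^{1/3}.
$$
Each is a fixed positive power of $\Lambda$, whose exponent is a sufficiently small fraction of the next one. The symbol $O^*$ allows a factor $\tau_1^{-C}$. A quantity is \emph{tiny} if it is $O(\fm_0^CK^{-1/2})$.

When $g\geq\tau_1$, set $\phi=\dot Jx^2/2J$, $y=x/g$, $ds=dt/g^2$, and $v=\sqrt g\,e^{-i\phi}q$. Then
\begin{equation}\label{lens}
iv_s+\tfrac12v_{yy}=g|v|^2v+\tilde Wv,\qquad|\tilde W|\lesssim|y|^3/\Lambda,\quad|\tilde W_y|\lesssim y^2/\Lambda .
\end{equation}
We average with
$$
[F]=\frac1{\pi D}\int F\sech(y/D)\,dy .
$$
The region $|y|>D^2$ contributes $O(\Lambda^Ce^{-D})$ to all averages below and will be ignored. Pointwise statements and norms refer to $|y|\leq D^2$. By (\ref{ls}), $\int[|v|^2]\,dt=O^*(1)$.

Let $\fm(t)=\int_{|x|\leq D^3}\rho\,dx$. A time with $g\geq\tau_1$ is \emph{good} if $\fm(t)\leq\fm_0$, and \emph{bad} otherwise.

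\begin{lem}\label{typ}
Given finitely many heights $\eta\in[r,\Lambda]$, all rays outside a set of labels of measure $O(\Lambda/L)$ satisfy
\begin{equation}\label{typ1}
\int_{g\geq\tau_1}\fm^2\,dt\leq D^7,\qquad\int_0^T\!\!\int\Omega_D(Y)^2\big(\eta|G|^2+h^3\big)\,dYdt\la D .
\end{equation}
\end{lem}
\begin{proof}
Since $|\partial_zJ|\lesssim1/\Lambda$, the image of $1_{g\geq\tau_1}dz$ under $z\mapsto x(t,z)$ has density $O(\tau_1^{-2})$. Also $\int\Omega_D(Y-X(t,z))^2dz\lesssim D$. Integrate in $z$, and use Proposition \ref{gl} and Chebyshev's inequality.
\end{proof}

From now on we consider only these rays. Then $\int_{\rm bad}(1+\fm)\,dt\leq2D^7/\fm_0$. So \emph{any term bounded by $D^C(1+\fm)$ may be discarded at bad times}.

\subsection{Separation from the other branches}
A \emph{bump of width $d$} is a function supported in an interval of length $2d$, with $|b^{(j)}|\lesssim d^{-j}$.

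\begin{lem}\label{mass}
Let $g\geq\tau_1$ and $H\lesssim\eta\leq K$. Let $b$ be a bump of width $1\leq d\lesssim\eta$ supported in $|x|\leq D^3$. Then
$$
\int b\,\eta\,h(t,x,\phi'(x)+i\eta)\,dx=\frac{a^2}g\int b\,dx+O(U),\qquad U=L^Cg^{-C}.
$$
Also $\int_{|x-x_0|\leq1}h(t,x,\phi'(x_0)+i\eta)\,dx\leq U/\eta$ for $|x_0|\leq D^3$.
\end{lem}
\begin{proof}
In $|Y|\leq\Xi$, the measure $\sh^{cl}_t$ is $g^{-1}a^2dx$ on the line $p=\phi'(x)$, up to displacements and relative errors $O^*(\Lambda^{-1/3})$. Let
$$
F=\frac{\eta(\eta-r)}{(\eta-r)^2+(p-\phi'(x))^2}.
$$
Split $\int bF\,d\sh_t$ smoothly according to the size $d'$ of $|p-\phi'(x)|$.

For $d'\lesssim d/g$, Proposition \ref{tr} gives $g^{-1}a^2\int b+O(U)$. A dyadic piece with $Cd/g\leq d'\leq\Xi/2$ is covered by $O(1/g)$ discs of radius $cgd'$ whose doubles miss the support of $\sh_t^{cl}$. Each disc has $\sh_t$ measure $\la1$ by the same proposition. The pieces with $d'>\Xi/2$ contribute $\la\eta^2/\Xi$ by (\ref{car}).

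By the Poisson formula, $\int b\eta R(x,\phi'+i\eta)\,dx$ equals $\int bF\,d\sh_t$ with $h$ replaced by $R$. This replacement costs $O(U)$, since $|\partial_x(bF)|\lesssim F/gd$. The same computation with constant $p$, and Lemma \ref{wt}, prove the last claim. That claim remains true with $\phi'(x)$ in place of $\phi'(x_0)$, because $|h_p|\leq\sqrt{h(h+\eta)}/\eta$. Finally, at height $\eta$,
$$
\int bu\,dx=-\tfrac12\int(b'N+b\phi''N_p)\,dx,\qquad|N_p|\leq h^{1/2}\eta^{-3/2}.
$$
So replacing $R$ by $h$ at this height also costs $O(U)$.
\end{proof}

Let $\sqrt g\,\mu$ be the Weyl function of $\sqrt g\,v$ at $k=iH$, in the variable $y$. Thus
$$
\mu_y=-H\mu+v-g\bar v\mu^2 .
$$
Define
$$
\sigma=\frac{H^2|\mu|^2}{1-g|\mu|^2},\qquad\cA=\kappa_H*(\sigma-a^2),\qquad\kappa_H=e^{-y/H}1_{y>0},
$$
so that $\sigma=a^2+\cA_y+\cA/H$. We regard $\sigma$ as the intensity of the branch that contains our ray.

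\begin{lem}\label{near}
Whenever $g\geq\tau_1$ we have $|\cA|\leq U$, and hence $[\sigma]=a^2+O^*(1/H)$. At good times, $|\mu|=O^*(H^{-1/2})$, and there are functions $w$, $\zeta$, $\hat\mu$ with the following properties.
\begin{itemize}
\item[(a)] The functions $\zeta$ and $\hat\mu-\mu$ are uniformly tiny, and $v-w-\zeta_y$ is tiny in $L^2$.
\item[(b)] The function $|w|^2-gKh(t,x,iK)$ is tiny in $L^1$, and $[|w|^2]=a^2+O^*(1/D)$.
\item[(c)] $\hat\mu_y=-H\hat\mu+w-g\bar w\hat\mu^2$.
\end{itemize}
\end{lem}
\begin{proof}
In the variable $x$, the function $\sqrt g\,\mu$ is the Weyl function of $e^{-i\phi}q$ at height $H/g$. By Lemma \ref{chirp}, it is within hyperbolic distance $O(g/H^2)$ of $e^{-i\phi}m(x,\phi'+iH/g)$. Lemma \ref{mass} therefore gives $|\int b(\sigma-a^2)\,dy|\leq U$ for bumps in $y$ of width between $1/g$ and $H$. Decompose $\kappa_H$ into dyadic bumps, and use $\sigma\geq0$ on the piece next to its jump. This gives $|\cA|\leq U$.

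At a good time, (\ref{pt}) shows that $m$ is tiny at height $K$. By (\ref{pt}) and Lemma \ref{mass}, $|m_p|\leq U\eta^{-3/2}$ at $p=\phi'(x)$ for $H/g\leq\eta\leq K$. Integrating in $\eta$ gives the bound on $\mu$.

Let $m_K=m(t,x,iK)$, so that $q=Km_K+\partial_xm_K+\bar qm_K^2$. Put $\zeta=g^{-1/2}e^{-i\phi}m_K$ and $w_0=\sqrt g\,e^{-i\phi}Km_K$. Then $v-w_0-\zeta_y$ is tiny in $L^2$. The function $\hat\mu=\mu-\zeta+g\bar\zeta\mu^2$ satisfies (c) with $w_0$ in place of $w$, up to a term that is tiny in $L^2$. Since $g|\hat\mu|^2\leq\frac12$, we can define $w$ by (c), and $w-w_0$ is tiny in $L^2$. This proves (a), (c) and the first part of (b). For the second part use Lemma \ref{mass} with $\eta=K$. The change from $p=0$ to $p=\phi'(x)$ is tiny by the bound on $h_p$ in Lemma \ref{wt}.
\end{proof}

At good times put $n=H\hat\mu/(1-g|\hat\mu|^2)$, and let $\hat\sigma$ be $\sigma$ computed from $\hat\mu$. Part (c) says that $\hat\mu_y=(w-n)-g\hat\mu^2\,\overline{(w-n)}$. Consequently
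\begin{equation}\label{alg}
|n_y|\lesssim H|w-n|,\qquad\hat\sigma_y=2H\re\big(\bar n(w-n)\big),\qquad|n|^2=\hat\sigma+g\hat\sigma^2/H^2 .
\end{equation}

\subsection{The energy}
Define
$$
\cE=H^2[a^2-\sigma]-ga^4,\qquad\cK=H^2[|w-n|^2],\qquad\cV=[(\sigma-a^2)^2].
$$
The first is defined whenever $g\geq\tau_1$. The other two are set equal to zero at bad times.

Applying (\ref{mt}) and (\ref{ht}) to (\ref{lens}), we get
\begin{align}\label{mus}
&\mu_s=\tfrac i2\mu_{yy}+ig(\bar v\mu^2)_y-ig\big(2|v|^2-H\bar v\mu-g\bar v^2\mu^2\big)\mu+g_s\partial_g\mu,\\
\label{sis}
&\sigma_s+\mathsf j_y=g_s\partial_g\sigma,\qquad\mathsf j=H^2\im(v\bar\mu)/(1-g|\mu|^2).
\end{align}
Here $\partial_g$ is taken at fixed $v$. We have omitted the terms due to $\tilde W$, which are $O(H^C(1+\sigma)(1+|y|)^3/\Lambda)$ by (\ref{lin}). The function $\partial_g\mu$ solves the linearized equation with source $-\bar v\mu^2$. So (\ref{lin}) and Lemma \ref{wt} give, at all times with $g\geq\tau_1$,
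\begin{equation}\label{crude}
[\,|\mathsf j|+|\mu_y|+|\partial_g\mu|+|\partial_g\sigma|\,]\lesssim H^C(1+[|v|^2]).
\end{equation}

\begin{lem}\label{en}
At good times $\cE=\cK+g\cV+O(H^{-1/4})$. Suppose that $g\geq\tau_1$ on $[t',t'']$ and $|\cE(t')|\leq1$. Then $\cE=O^*(1)$ on this interval, $\int_{t'}^{t''}[|\partial_g\sigma|]\,dt=O^*(H^{-2})$, and
\begin{equation}\label{Eid}
\cE(t'')-\cE(t')=\int_{t'}^{t''}\cV\,dg+O(H^{-1/4}).
\end{equation}
\end{lem}
\begin{proof}
By (\ref{alg}),
$$
|w|^2=|w-n|^2+\hat\sigma+g\hat\sigma^2/H^2+\hat\sigma_y/H .
$$
Average this and use Lemma \ref{near} to get the first claim.

At a good time write $\partial_g\mu=-|\hat\mu|^2\hat\mu-\bar\zeta\mu^2+\mu_1$. Then $\mu_1$ solves the linearized equation with a source bounded by
$$
C\big(|\mu|^2|w-n|+|v||\mu|^4+H|\mu|^5\big)
$$
plus a term that is tiny in $L^2$. By (\ref{lin}), $|\mu_1|$ is bounded by $Ce^{-Hy}1_{y>0}$ convolved with this source. Now
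$$
\partial_g\sigma=H^2\,\frac{2\re(\bar\mu\,\partial_g\mu)+|\mu|^4}{(1-g|\mu|^2)^2}.
$$
Use H\"older's inequality, with two factors $\mu$ in $L^4$, the factor $w-n$ or $v$ in $L^2$, and the bound $|\mu|=O^*(H^{-1/2})$ for the rest. This gives
\begin{equation}\label{dg}
\big[\,|H^2\partial_g\sigma+\sigma^2|\,\big]=O^*(H^{-1/2})\big(1+[\sigma^2]+\cK+[|v|^2]\big).
\end{equation}

Average (\ref{sis}). By (\ref{crude}), the flux contributes $O(H^C/D)$ and the bad times may be discarded. Since $[\sigma^2]=a^4+\cV+O^*(1/H)$, we obtain (\ref{Eid}) with the error $O^*(H^{-1/2})(1+\int|\cE|\,dt)$. We have $g\cV\leq\cE+O(H^{-1/4})$ and $\int|dg|/g\lesssim\log(1/\tau_1)$. Gronwall's lemma gives $\cE=O^*(1)$, and the remaining claims follow.
\end{proof}

\subsection{The phase between caustics}

\begin{lem}\label{ph}
Let $t'<t''$ be good times. Suppose that $g\geq\tau_1$ and $\cE\leq\Lambda^{-c}g$ on $[t',t'']$, for some $c>0$. Then
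$$
[n](t'')=[n](t')\exp\Big(-i\int_{t'}^{t''}\big(2[\rho]-a^2/g\big)\,dt\Big)+o(1).
$$
\end{lem}
\begin{proof}
We first remove the effect of the other branches. Take all functions of Section 2 at $k=iK$. By (\ref{Gt}), there is a real function $\vartheta(t,x)$ with $\vartheta_x=I$ and
$$
\vartheta_t=\rho-Kh-\tfrac12\re G^2-\tfrac12\partial_x(KN+R)+\int_0^x\big(W_xI_p+\im(\bar qE)\big).
$$
Test this against a function $F$ with $|F|\leq D^C$ and $|F_x|\leq D^C(1+|q|)$. By Lemma \ref{wt}, the result is always $O(D^C(1+\fm))$. At good times $m$ is tiny, so $G$ and $h$ are tiny in $L^2$, and the last three terms give a tiny contribution. At such times $\vartheta$ is also constant in $y$, up to a tiny error. Lemma \ref{near}(b) now shows that, in this tested sense,
$$
\vartheta_s=g(|v|^2-|w|^2),\qquad\text{and}\qquad[\vartheta]\Big|_{t'}^{t''}=\int_{t'}^{t''}\big([\rho]-a^2/g\big)\,dt+o(1).
$$

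Let $\mathcal B=[H\mu e^{2i\vartheta}]$, and differentiate using (\ref{mus}). Bad times are discarded. In the two terms of divergence form we integrate by parts. The derivative then falls on the weight, giving $O(H^C/D)$, or on $\vartheta$, giving a tiny term. The term with $\bar v^2\mu^3$ is $O^*(H^{-1/2})[|v|^2]$, because $H|\mu|^3=O^*(H^{-1/2})$. The term with $\partial_g\mu$ is $O^*(H^{-1/2})(1+[|v|^2])$ by the proof of (\ref{dg}). In the term with $\bar v\mu^2$ we replace $v$ by $w$, after integrating $\zeta_y$ by parts. The terms with $|v|^2$ cancel against $\vartheta_s$. Up to errors with time integral $o(1)$, what remains is
$$
\mathcal B_s=-ig\big[(2|w|^2n-\bar wn^2)e^{2i\vartheta}\big].
$$
Since $|n|=O^*(H^{1/2})$ and $[|w-n|^2]=O^*(H^{-2})$, we may replace $w$ by $n$, and $|n|^2$ by $\sigma$. Thus
$$
\mathcal B_t=-ig^{-1}a^2\mathcal B+O(g^{-1}\cV^{1/2})
$$
up to the same errors. The last term has integral $o(1)$, because $\cV$ is bounded by a negative power of $\Lambda$ and $\int dt/g\lesssim L$.
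\end{proof}

\section{Passage through a caustic}
Let $t_j$ be a zero of $J$. Then $|\dot J(t_j)|$ is bounded above and below, and $g$ is monotone on a fixed interval on each side of $t_j$. In this section $\tau\in[\tau_1,\Lambda^{-c}]$ is a fixed power of $\Lambda$.

\subsection{The energy across the caustic}

\begin{lem}\label{core}
There are good times $t_-<t_j<t_+$ with $\tau\leq g(t_\pm)\leq2\tau$ and $|\cE(t_+)-\cE(t_-)|\la\tau$.
\end{lem}
\begin{proof}
By (\ref{ls}), we can choose $t_\pm$ so that also $[|v|^2]\la1$ and $\int\Omega_D(x)^2\rho\,dx\la D/\tau$ at these times.

Let $\tilde J$ be a bounded solution of the equation for $J$ with $J\dot{\tilde J}-\dot J\tilde J=1$. The functions $\mathsf y=Jk-\dot Jx$ and $\mathsf l=\dot{\tilde J}x-\tilde Jk$ are constant along the linearized flow. Put
$$
\Phi=\frac{H^2}{H^2+\mathsf y^2}\sech\frac{\mathsf y}D\,\sech\frac{\mathsf l}D,\qquad
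\mathcal N(t)=\frac1{\pi^2D}\re\int\Phi G\,dY,
$$
with the integral taken at height $\eta=H/10\tau$. For $t_-\leq t\leq t_+$, the function $\Phi$ is holomorphic in $k$ up to height $cD$, except for a pole at $k=\phi'(x)+iH/g$. This pole lies above the line of integration.

By (\ref{Gt}), up to the negligible cubic part of $W$,
$$
\frac d{dt}\int\Phi G=\int\big(-i\Phi_x\rho+\tfrac i2\Phi_xG^2-\tfrac i2\Phi_{xx}G+\Phi\bar qE\big)\,dY .
$$
We integrate each term over $[t_-,t_+]$.
\begin{itemize}
\item The first is purely imaginary, as one sees by moving the contour to the real axis.
\item The second is $\la D/H\eta\lesssim D\tau/H^2$, by (\ref{typ1}).
\item In the third, move the contour to height $r$. Since $H^2\Phi_{xx}\in S(D,1)$, Proposition \ref{tr} gives $\la D\tau/H^2$.
\item For the fourth, (\ref{ls}) along the trajectories labelled by $(\mathsf y,\mathsf l)$ gives $\iint|\Phi|\rho\la HD$. Lemma \ref{wt} and (\ref{car}) give $\iint|\Phi||E|^2\la D\tau/\eta^5$. So this term is $\la D\tau^3/H^2$.
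\end{itemize}
Hence $|\mathcal N(t_+)-\mathcal N(t_-)|\la\tau/H^2$.

At $t=t_\pm$, move the contour up to height $cD$. The integral there is $O(H^C/D)$ after normalization. At the pole, $\mathsf l=x/J+O(H/g)$. The residue therefore gives
$$
\mathcal N=H\big[R(t,x,\phi'+iH/g)\big]+O(H^C/D).
$$
By Lemma \ref{chirp}, replacing $R$ by $\re(\bar v\mu)$ costs $CgH^{-2}[|v|^2]\la\tau/H^2$. Finally, $H\re(\bar v\mu)-\sigma$ is a derivative in $y$, whose average is $O(H^C/D)$. So $H^2|\mathcal N-[\sigma]|\la\tau$ at $t_\pm$.
\end{proof}

\subsection{Return of coherence}
The field is nearly a single wave on its natural length scale $y\sim g^{-1/2}$ when $\cE/g$ is small. Lemma \ref{core} only gives $\cE/g\la1$ just after the caustic, and (\ref{Eid}) allows $\cE$ to grow like $g$. The next lemma rules this out. Such growth would leave fluctuations in the intensity, and these are forbidden by the bound on $\cA$.

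\begin{lem}\label{dec}
Let $g$ increase from $g(t_+)$ to a fixed constant $g_*$, and suppose that $|\cE(t_+)|\la\tau$. Then $\cE\la\tau^{c_0}g$ for $\sqrt\tau\leq g\leq g_*$, with $c_0\in(0,\frac12]$ independent of $\tau$ and of the ray.
\end{lem}
\begin{proof}
We omit errors of size $O^*(H^{-1/8})$, which are smaller than $\tau$. Write $\|F\|=[F^2]^{1/2}$. Since $\sigma=a^2+\cA_y+\cA/H$ and $\cA=O^*(1)$, integration by parts gives $[\cA^2\sigma]=a^2\|\cA\|^2$. By (\ref{alg}), at good times,
\begin{equation}\label{pot}
\cV=-[\cA\hat\sigma_y]\lesssim[\cA^2\sigma]^{1/2}\cK^{1/2}\lesssim\|\cA\|\,\cK^{1/2}.
\end{equation}
From (\ref{sis}),
$$
\cA_s=-\mathsf j+H^{-1}\kappa_H*\mathsf j+g_s\,\kappa_H*\partial_g\sigma .
$$
Multiply by $\cA$ and average. The last term has time integral $O^*(1/H)$ by Lemma \ref{en}. At good times we integrate $\zeta_y$ by parts and replace $\mathsf j$ by $H\im(\bar n(w-n))$. We use $[\cA^2\sigma]=a^2\|\cA\|^2$ in the first term, and $H^{-1}\kappa_H*\sigma\lesssim1$ in the second. This gives $|\partial_s\|\cA\|^2|\lesssim\|\cA\|\cK^{1/2}$. At $g=g_*$ we have $\|\cA\|\la1$ by Lemma \ref{near}. Therefore
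\begin{equation}\label{disp}
\|\cA\|\lesssim L^C+\int_g^{g_*}\cK^{1/2}\,\frac{dg'}{g'^2}.
\end{equation}

Use $\xi=\log g$ as the time variable, and put $\mathsf e=\cE/g$ and $\mathsf k=\cK/g$. Lemma \ref{en} says that $\mathsf e=\mathsf k+\cV$ at good times, and that $d\mathsf e=-\mathsf k\,d\xi$. Thus $\mathsf e$ is nonincreasing, and $\int_\xi^{\xi_*}\mathsf k\leq\mathsf e(\xi)$. By (\ref{pot}) and (\ref{disp}),
$$
\cV(\xi)\lesssim\mathsf k(\xi)^{1/2}\Big(L^Ce^{\xi/2}+\int_\xi^{\xi_*}e^{-(\xi'-\xi)/2}\,\mathsf k(\xi')^{1/2}d\xi'\Big).
$$
If $e^{\xi+M}\leq\sqrt\tau$, Young's inequality gives
$$
M\,\mathsf e(\xi+M)\leq\int_\xi^{\xi+M}(\mathsf k+\cV)\,d\xi'\leq C_1\big(\mathsf e(\xi)+L^C\sqrt\tau\big),
$$
with $C_1$ independent of $M$. Take $M=2C_1$ and iterate, starting from $\mathsf e(t_+)\la1$.
\end{proof}

Put $\tau_{j+1}=\tau_j^{c_0/2}$. The number of zeros of $J$ is bounded uniformly in the ray, so only finitely many $\tau_j$ are needed.

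\begin{prop}\label{coh}
There is $c>0$ such that $\cE\leq\Lambda^{-c}g$ at all times, except on the interval around each $t_j$ where $g<\sqrt{\tau_j}$.
\end{prop}
\begin{proof}
At $t=0$, $v$ equals the constant $A(z)$ up to $O(D^6/\Lambda)$. So $a^2=\sigma+\sigma^2/H^2$ up to a tiny error, and $\cE(0)=O(H^{-2})$. By (\ref{Eid}), $\cE$ grows by at most a constant factor where $g\gtrsim1$, and does not grow where $g$ decreases, up to $O(H^{-1/4})$. Hence $\cE\leq\tau_1$ on the approach to $t_1$. If $\cE\leq\tau_j$ on the approach to $t_j$, apply Lemmas \ref{core} and \ref{dec} with $\tau=\tau_j$. They give $\cE\la\tau_j^{c_0}g$ once $g\geq\sqrt{\tau_j}$, and hence $\cE\leq\tau_{j+1}$ on the approach to $t_{j+1}$.
\end{proof}

\subsection{The phase shift}
Now let $t_\pm=t_j\pm\tau_\pm$ be good times with $\sqrt{\tau_j}\leq g(t_\pm)\leq2\sqrt{\tau_j}$, and let $\nu=\nu_j$. Let $\eta$ be a sufficiently small positive power of $1/\tau_j$. Fix bumps $\chi_-$ and $\chi_+$, rescaled to be probability densities on $[-2\eta,-\eta]$ and $[1/\eta,2/\eta]$.

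For $|y_0|\leq D^2/2$ we pass to the frame of a neighbouring ray by
$$
q^{y_0}(t,x)=e^{-i\dot Jy_0x-iJ\dot Jy_0^2/2}\,q(t,x+Jy_0).
$$
This function solves (\ref{q}) with a potential that is $O(1+x^2)$ and has derivative $O(1+|x|)$. The corresponding $v$ is the old one translated by $y_0\,{\rm sgn}\,J$. Write $n_\pm=n(t_\pm,y_0\,{\rm sgn}\,J(t_\pm))$.

\begin{lem}\label{shift}
For all $y_0$ outside a set whose indicator has average $o(1)$, we have $n_+=e^{-i\Delta}n_-+o(1)$, where
$$
\Delta=\frac\pi2-2\arg\Gamma(1+i\nu)+2\int_{t_-}^{t_+}\!\!\int\chi_-|q^{y_0}|^2\,dxdt+2\nu\int\chi_-\log\frac{x^2}{\sqrt{\tau_+\tau_-}}\,dx .
$$
\end{lem}
\begin{proof}
We work in the new frame at $k=i\eta$, and drop the superscript. By (\ref{typ1}) and Chebyshev's inequality, most $y_0$ satisfy
\begin{equation}\label{sub}
\int_{t_-}^{t_+}\!\!\int_{|x|\leq2\eta}\big(\eta|G|^2+h^3\big)\,dxdt\la1 .
\end{equation}

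\emph{Step 1: a conserved quantity.} By (\ref{Gt}), there is a function $\gamma(t,x)$ with
$$
\gamma_x=G,\qquad\gamma_t=i\big(\rho-\eta G-\tfrac12G^2-\tfrac12G_x\big)+\int_0^x(W_xG_p+\bar qE).
$$
Normalize it so that $\gamma_0=\int\chi_-\gamma\,dx$ vanishes at $t_-$. By (\ref{ls}), (\ref{sub}) and the shortness of the time interval,
\begin{equation}\label{g0}
\gamma_0(t)=i\int_{t_-}^t\!\int\chi_-\rho\,dxdt+o(1).
\end{equation}
Proposition \ref{tr} with $\ell=d=\eta$ and the Poisson formula give $\int_{|x|\leq2\eta}h\,dx\lesssim1$. Since $\re\gamma_x=h+\frac12N_x$ and $N\geq0$, it follows that $|e^{2\gamma}|\lesssim e^N\leq1+h$ on the support of $\chi_+$.

Let $f=me^{2\gamma}$. From (\ref{mt}),
$$
f_t=\tfrac i2f_{xx}-i(Gf)_x-i\eta Gf+e^{2\gamma}\,O\Big(1+\int_{|x|\leq2\eta}|q|\Big)\qquad(|x|\leq1).
$$
The term $\rho f$ has cancelled. Put $\mathcal F(t)=\int\chi_+e^{\eta x}f\,dx$, and move the derivatives onto $\chi_+e^{\eta x}$. By H\"older's inequality, with $h\in L^3$ and $q\in L^2$,
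\begin{equation}\label{F}
|\mathcal F(t_+)-\mathcal F(t_-)|\la\eta^C(\tau_++\tau_-)^{1/6}=o(1).
\end{equation}

\emph{Step 2: evaluation at $t_\pm$.} The vector $\Psi=e^\gamma(m,1)$ solves
$$
\Psi_{1,x}=-\eta\Psi_1+q\Psi_2,\qquad\Psi_{2,x}=\bar q\Psi_1,
$$
and $f=\Psi_1\Psi_2$. Use the variable $\xi=|\dot J/J|^{1/2}x$, which is $x/\sqrt{\tau_\pm}$ up to a relative error $O(\tau_j)$. A change of unknown by a matrix that differs from the identity by a tiny amount removes $\zeta_y$ from $v$. Also $[|w-n|^2]\lesssim H^{-2}$. So, for most $y_0$, on $-3\eta\leq x\leq1$ the system becomes
$$
\Psi_1'=-\eta'\Psi_1+Q\Psi_2,\qquad\Psi_2'=\bar Q\Psi_1,\qquad Q=\sqrt\nu\,\mathsf n(\xi)\,e^{\pm i\xi^2/2},
$$
up to a coefficient matrix of $L^1$ norm $o(1)$. Here $\eta'=O(\eta\sqrt{\tau_\pm})$, and $\mathsf n=(1+O(\tau_j))\,n/a$. By Proposition \ref{coh} and (\ref{alg}), most $y_0$ also satisfy
$$
\int\frac{|\mathsf n'|^2+(|\mathsf n|^2-1)^2}{1+|\xi|}\,d\xi\leq\Lambda^{-c}
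$$
on this interval. In particular $|\mathsf n|\lesssim(1+|\xi|)^{1/2}$.

For $|\xi|\geq\xi_0$, with $\xi_0$ large and fixed, substitute
$$
\Psi=\begin{pmatrix}1&\mathsf b\\ \bar{\mathsf b}&1\end{pmatrix}\hat\Psi,\qquad\mathsf b=\frac Q{\pm i\xi}.
$$
The system for $\hat\Psi$ has the matrix ${\rm diag}(-\eta'\pm i\nu/\xi,\mp i\nu/\xi)$, plus a remainder of size
$$
O\Big(\frac{|\mathsf n'|+\big||\mathsf n|^2-1\big|+\eta'|\mathsf n|}{|\xi|}+\frac{|\mathsf n|+|\mathsf n|^3}{\xi^2}\Big).
$$
The remainder has integral $O(1/\xi_0)+o(1)$. At $x=-3\eta$ we have $|\Psi_1|<|\Psi_2|$, and the first component is damped from there on. Thus, for some constants $c_\pm$,
$$
\Psi=c_\pm\big((0,|\xi|^{\mp i\nu})+O(1/\xi_0)+o(1)\big)\qquad\text{for }x\geq-2\eta,\ \xi\leq-\xi_0 .
$$
On the support of $\chi_-$ the error is $o(1)$, after adjusting $c_\pm$.

On $|\xi|\leq\xi_0$, the system tends to the one with $\eta'=0$ and constant $\mathsf n$ of modulus one. For the upper sign and $\mathsf n=1$, the solution with the above behaviour at $-\infty$ is
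$$
\Psi_2=\frac{e^{\pi\nu/4}}{\Gamma(i\nu)}\int_0^\infty s^{i\nu-1}\exp\big(e^{-i\pi/4}\xi s-s^2/2\big)\,ds,\qquad\Psi_1=\nu^{-1/2}e^{i\xi^2/2}\Psi_2',
$$
the integral being continued analytically in $i\nu$. As $\xi\to+\infty$, the endpoint gives $\Psi_2\sim e^{\pi\nu}\xi^{-i\nu}$. The saddle point gives $\Psi_1\sim c(\nu)\xi^{i\nu}$, where
$$
c(\nu)=\frac{\sqrt{2\pi\nu}\,e^{\pi\nu/2+i\pi/4}}{\Gamma(1+i\nu)}.
$$
The lower sign is obtained by conjugation, and a constant $\mathsf n$ multiplies $\Psi_1$ by $\mathsf n$. Continue the solution to the support of $\chi_+$ with the diagonal system, and let $\xi_0\to\infty$. We find
$$
\mathcal F(t_+)=c_+^2e^{\pi\nu}c(\nu)\frac{n_+}a+o(1),\qquad\mathcal F(t_-)=c_-^2e^{\pi\nu}\overline{c(\nu)}\,\frac{n_-}a+o(1).
$$
Since $\Psi_2=e^\gamma$, we also have
$$
c_\pm=\exp\Big(\gamma_0(t_\pm)\pm i\nu\int\chi_-\log|\xi|\,dx+o(1)\Big).
$$
Combining these formulas with (\ref{g0}) and (\ref{F}) proves the lemma.
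\end{proof}

\section{Recovery of the wave field}

\subsection{The accumulated phase}
We apply Lemma \ref{typ} with the heights used in Lemmas \ref{core} and \ref{shift}. Let $t$ be a good time with $g(t)\geq\delta_0$, and let $\iota$ be the number of zeros of $J$ before $t$. We choose $t$ and the times $t_j\pm\tau_\pm$ so that also $\rho^{cl}(|x|\leq D^3)\leq K$. By (\ref{ray}), this excludes a set of times of measure $\la D^3/K$.

\begin{prop}\label{acc}
With $\theta^\ep$ as in (\ref{th}), $[v](t)=A(z)\,e^{-i\theta^\ep-i\pi\iota/2}+o(1)$.
\end{prop}
\begin{proof}
We have $[n](0)=A(z)+o(1)$ and $[v](t)=[n](t)+o(1)$. In between we apply Lemmas \ref{ph} and \ref{shift} alternately. The exceptional $y_0$ in Lemma \ref{shift} do not matter, because $[|n|^2]\lesssim1$. By (\ref{tr2}), we may replace $\rho$ by $\rho^{cl}$ in both lemmas. It remains to compute the classical integrals. We split them according to the label $z'$.

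Suppose $|z'-z|>K$. Whenever this ray is within $D^3$ of ours, its relative speed is $\gtrsim|z'-z|$. It then passes through the averaging window, which has integral one, in time $O(D^3/K)$. So it contributes $(1+O(D^C/K))/|p-p'|$ for each crossing. The only exception is a passage that overlaps an endpoint of the time interval. At an endpoint $g\geq\tau_1$, so such a ray has $|z'-z|\gtrsim\Xi$, and the total error is $O(K/\Xi)$. Altogether these rays contribute $2\mathcal C_\delta(t,z)+o(1)$ to the phase, where $\delta=K/\Lambda$.

The rays with $|z'-z|\leq K$ are at $x=J(z'-z)$, up to $O(K^2/\Lambda)$. Between caustics they contribute $a^2/g$ to $[\rho^{cl}]$, hence $\int a^2g^{-1}dt$ to the phase. In Lemma \ref{shift} they contribute
$$
\int\chi_-(x)\int_{t_-}^{t_+}1_{|x/J+y_0|\leq K}\,\frac{a^2}g\,dtdx=\nu_j\int\chi_-\log\frac{K^2\dot J(t_j)^2\tau_+\tau_-}{x^2}\,dx+o(1).
$$
The terms with $\log x^2$ cancel in $\Delta$. Apart from the crossings already counted, the $j$th caustic therefore contributes
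$$
\frac\pi2-2\arg\Gamma(1+i\nu_j)+2\nu_j\log\frac{\delta^2\dot J(t_j)^2}\ep+\nu_j\log(\tau_+\tau_-).
$$
Since $\delta$ and $\tau_\pm$ tend to zero, the sum of all contributions is $\theta^\ep+\pi\iota/2+o(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Return to the fixed frame, and write $[v]_z(t)$ for the average attached to the ray $z$. Then $[v]_z(t)=\int q\,\overline{\Phi_z}\,dx$, where
$$
\Phi_z(t,x(t,z)+x)=\frac1{\pi D\sqrt g}\,\sech\Big(\frac x{gD}\Big)\,e^{i(\Sigma+p(t,z)x+\phi)}.
$$
Measure labels in the original units. Since $\delta_0$ is arbitrary, Proposition \ref{acc} says that
$$
[v]_z(t)-A_{\rm in}(z)e^{-i\theta^\ep-i\pi\iota/2}\to0
$$
in measure on $[0,T]\times\{A_{\rm in}\neq0\}$. Given any sequence $\ep\to0$, pass to a subsequence along which this holds almost everywhere. For almost every $t$, it then holds for almost every $z$ with $A_{\rm in}(z)\neq0$, and $J(t,\cdot)$ vanishes only on a null set. Fix such a $t$.

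Write $A_{\rm in}e^{-i\theta^\ep}=f_0\,\omega^\ep$, where $\omega^\ep=\exp(-2i\log(1/\ep)\sum_j\nu_j)$. The function $f_0\in L^2$ does not depend on $\ep$. Let $f$ be smooth and supported in a compact interval on which $A_{\rm in}\neq0$ and $J(t,\cdot)\neq0$. On this interval $\omega^\ep$ is smooth, with derivatives bounded by powers of $L$. By linear geometric optics \cite{MF},
$$
U^\ep(t)\big[f\omega^\ep e^{iS_{\rm in}/\ep}\big](x(t,z))=f\omega^\ep\,g^{-1/2}e^{i\Sigma-i\pi\iota/2}
$$
up to $o(1)$ in $L^2$. In the scaled variables, the right side equals $\int f\omega^\ep e^{-i\pi\iota/2}\Phi_z\,dz$ up to a relative error $o(1)$. This is because the phase of $\Phi_z$ is the second order Taylor polynomial of the phase of the branch, and $D^C\ll\Lambda$.

On the support of $f$, the map $z\mapsto x(t,z)$ is a diffeomorphism. So Young's inequality shows that $[v]_z(t)$ is bounded in $L^2(dz)$ there, in the original units. Consequently
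$$
\big\langle\psi(t),U^\ep(t)[f\omega^\ep e^{iS_{\rm in}/\ep}]\big\rangle=\int[v]_z\,\overline{f\omega^\ep}\,e^{i\pi\iota/2}\,dz+o(1)\longrightarrow\int f_0\bar f\,dz .
$$
Finite sums of such $f$ approximate $f_0$ in $L^2$, and $U^\ep(t)$ is unitary. Hence
$$
\big\langle\psi(t),U^\ep(t)[e^{-i\theta^\ep}\psi_{\rm in}]\big\rangle\to\|A_{\rm in}\|_{L^2}^2 .
$$
Both functions have norm $\|A_{\rm in}\|_{L^2}$, so their difference tends to zero in $L^2$. Dominated convergence in $t$ completes the proof. \qed

\begin{rem}\label{gb}
Let $\psi_{GB}(t,x;z)$ be the first order Gaussian beam of \cite{LR} for the linear equation. It starts at $(z,S_{\rm in}'(z))$ with amplitude $A_{\rm in}(z)$ and Hessian $S_{\rm in}''(z)+i$. Suppose $V_{ext}$ and all its derivatives are bounded. It is shown in \cite{LRT} that the superposition operator acting on the initial amplitude is bounded on $L^2$ uniformly in $\ep$, and that for smooth amplitudes it approximates the linear solution to $O(\sqrt\ep)$. The density argument above then shows that Theorem \ref{main} also holds with the approximation
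$$
\psi^\ep(t,x)=\frac1{\sqrt{2\pi\ep}}\int e^{-i\theta^\ep(t,z)}\,\psi_{GB}(t,x;z)\,dz .
$$
\end{rem}

\begin{rem}
The proof uses the Lax pair of the cubic equation and the defocusing sign. It does not cover the focusing equation or higher dimensions.
\end{rem}

\section{Appendix}
We collect the facts about $m$ that were used in Section 2. Let $q$ be a Schwartz function. On $|m|=1$, equation (\ref{ric}) gives $\partial_x|m|^2=-2\eta$, so the unit disc is invariant. From $N_x=2R-2h$ we get $h\leq\|q\|_{L^\infty}$ for solutions that start at $0$. By (\ref{lin}), the solutions with $m(x_0)=0$ converge as $x_0\to-\infty$. The limit is holomorphic in $k$ and smooth in $t$. It is rapidly decreasing in $x$ with all its derivatives, uniformly for $\eta$ bounded below. Solving (\ref{ric}) for the term $ikm$ and iterating gives $m=iq/k+O(|k|^{-2})$.

Let $F=\frac i2q_{xx}-i\rho q$, so that $q_t=F-iVq$. Put
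$$
\mathsf V=\tfrac i2q_x-\tfrac k2q-\big(\tfrac i2k^2+i\rho\big)m+\big(\tfrac i2\bar q_x+\tfrac k2\bar q\big)m^2 .
$$
Differentiate, use (\ref{ric}), and compare the coefficients of $1,m,m^2,m^3$. This shows that
$$
\mathsf V_x=(ik-2G)\mathsf V+F-\bar Fm^2 .
$$
Similarly, $y=-iVm+V'm_p+E$ solves
$$
y_x=(ik-2G)y-iVq-iV\bar qm^2 .
$$
The sum of these two equations is the time derivative of (\ref{ric}). By uniqueness of decaying solutions,
$$
m_t=\mathsf V-iVm+V'm_p+E .
$$
Differentiating (\ref{ric}) once gives $\mathsf V=\frac i2m_{xx}+imG_x-i\rho m$. Together with $m_xG=(ikG+\rho-G^2)m$, this is (\ref{mt}).

Next,
$$
\bar Fm+\bar q\mathsf V=-\partial_x\big(-\tfrac i2\rho+\tfrac i2\bar q_xm+\tfrac k2G\big),\qquad\bar q_xm=G_x-ikG-\rho+G^2 .
$$
These two identities give (\ref{Gt}). The second one also gives
$$
2e^N\re(\bar m\mathsf V)=2ph-pR+\im(\bar q_xm)-(\eta+2h)I=-pN_x+I_x+IN_x .
$$
Thus $\cL N=I_x+IN_x+E_2$. Multiplying by $h+\eta=\eta e^N$ yields (\ref{ht}). Finally, (\ref{E1}) is the variation of the identity $N_x=2R-2h$ in the direction $E$. Its last term comes from the source $-V''m_p$.

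\end{document}
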